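\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BZ}{\mathcal Z}
\newcommand{\BC}{\mathcal C}
\newcommand{\KK}{\mathscr K}
\newcommand{\PP}{\mathfrak P}
\newcommand{\dZ}{d_{\mathcal Z}}
\newcommand{\p}{\partial}
\newcommand{\ex}{{\sf e}}
\newcommand{\ini}{{\rm in}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the orbital stability of the kink\\
for the Nonlinear Schr\"odinger Equation\\ in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D. Chiron proved that the kink of the one dimensional Nonlinear Schr\"odinger Equation
with a general nonlinearity locally minimizes a Liapounov functional, and is orbitally
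stable, when the momentum of the travelling waves has a negative derivative at speed zero.
We give an elementary proof. Its main step is to compare an arbitrary function with the
travelling wave that has the same minimal modulus, by completing two squares. We use no
minimizing sequence, no spectral analysis and no modulation equations. The argument also
improves the H\"older stability estimate to a Lipschitz one.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We are concerned with the equation
\begin{equation}
\tag{NLS}
i\p_t\Psi+\p_x^2\Psi+\Psi f(|\Psi|^2)=0,\qquad x\in\R,
\end{equation}
for functions whose modulus tends to $r_0>0$ at infinity. The real-valued nonlinearity
$f\in\BC^2(\R_+)$ satisfies $f(r_0^2)=0$ and $f'(r_0^2)<0$. The model case
$f(\varrho)=1-\varrho$ is the Gross-Pitaevskii equation. With the notations of \cite{Ch},
the energy is
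$$
E(\psi)\equiv\int_\R|\p_x\psi|^2+F(|\psi|^2)\,dx,\qquad F(\varrho)\equiv\int_\varrho^{r_0^2}f,
$$
and the energy space
$\BZ\equiv\{\psi\in L^\infty(\R):\ \p_x\psi\in L^2,\ |\psi|-r_0\in L^2\}$ carries the distance
$$
\dZ(\psi,\tilde\psi)\equiv\|\p_x\psi-\p_x\tilde\psi\|_{L^2}
+\big\||\psi|-|\tilde\psi|\big\|_{L^2}+|\psi(0)-\tilde\psi(0)|.
$$
We take for granted the local Cauchy theory of P. Zhidkov and C. Gallo.

\begin{theorem}[\cite{Z}, \cite{Ga}]\label{Cauchy}
For $\Psi^\ini\in\BZ$, equation {\rm (NLS)} has a unique maximal solution with
$\Psi(0)=\Psi^\ini$ and $\Psi-\Psi^\ini\in\BC([0,T_*),H^1(\R))$. Its energy is constant.
If $\|\Psi(t)\|_{L^\infty}+\|\p_x\Psi(t)\|_{L^2}$ is bounded on $[0,T_*)$, then $T_*=+\infty$.
\end{theorem}

A function $\psi=A\ex^{i\phi}\in\BZ$ without zeros has momentum
$P(\psi)\equiv\int_\R(A^2-r_0^2)\p_x\phi\,dx$. For an arbitrary $\psi\in\BZ$, let
$j\equiv\langle i\psi,\p_x\psi\rangle$, where $\langle z,w\rangle={\rm Re}(z\bar w)$, and
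choose $R>0$ such that $\psi$ has no zero in $\{|x|\geq R\}$. The untwisted momentum of
\cite{BGSS} is
\begin{equation}\label{untwisted}
\PP(\psi)\equiv\int_{|x|\leq R}j\,dx+\int_{|x|\geq R}\Big(1-\frac{r_0^2}{|\psi|^2}\Big)j\,dx
-r_0^2\big(\arg\psi(R)-\arg\psi(-R)\big)\ \in\R/2\pi r_0^2\Z .
\end{equation}
Since $j=A^2\p_x\phi$ away from the zeros, $\PP$ does not depend on $R$, is invariant under
translations and phase factors, and equals $P$ modulo $2\pi r_0^2$ when $P$ is defined. It is
conserved by (NLS); the short verification is recalled in the Appendix.

\subsection{The kink and the slow travelling waves}

A kink is a nontrivial odd stationary solution $U_0\in\BZ$. After multiplication by a phase
factor, it is real-valued with $\p_xU_0(0)>0$, and $(\p_xU_0)^2=F(U_0^2)$. Its derivative
cannot vanish, for $U_0$ would then be periodic. Hence $U_0$ increases from $-r_0$ to $r_0$,
and $F>0$ on $[0,r_0^2)$.

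The kink is the endpoint of a branch of travelling waves $U_c(x-ct)$, with $c>0$ small (see
\cite{C1d}). They are obtained by quadrature: $U_c=A_c\ex^{i\phi_c}$, where $A_c>0$ is even,
increases to $r_0$ on $\R_+$, and
\begin{equation}\label{TW}
\p_x\phi_c=\frac{c(A_c^2-r_0^2)}{2A_c^2},\qquad(\p_xA_c)^2=W_c(A_c),\qquad
W_c(a)\equiv F(a^2)-\frac{c^2(a^2-r_0^2)^2}{4a^2}.
\end{equation}
As we check in Section \ref{secdepth}, $P(U_c)\to\pi r_0^2$ when $c\to0$. The stability
condition is
\begin{equation}\label{slope}
\dot P_0\equiv\frac{dP(U_c)}{dc}_{|c=0}=\lim_{c\to0^+}\frac{P(U_c)-\pi r_0^2}{c}<0 .
\end{equation}

\subsection{Stability of the kink}

For positive subsonic speeds, Z. Lin \cite{Lin} justified the criterion $dP/dc<0$ by working
with the modulus and the phase, which is not possible near a function that vanishes. At speed
zero, the works of L. Di Menza and C. Gallo \cite{dMG} and of D. Pelinovsky and P. Kevrekidis
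\cite{PK} give instability if $\dot P_0>0$ and spectral stability if $\dot P_0<0$. For the
Gross-Pitaevskii equation, nonlinear stability is due to F. B\'ethuel, P. Gravejat, J.-C. Saut
and D. Smets \cite{BGSS} and to P. G\'erard and Z. Zhang \cite{GZ}. For the same equation,
P. Gravejat and D. Smets \cite{GS} later obtained a Lipschitz estimate.

General nonlinearities were treated by D. Chiron \cite[Theorems 9 and 10]{Ch}. Adapting a
functional of I. Barashenkov \cite{Ba}, he introduced the conserved quantity
$$
\KK(\psi)\equiv E(\psi)+2Mr_0^4\sin^2\Big(\frac{\PP(\psi)-\pi r_0^2}{2r_0^2}\Big),
\qquad M>-\frac1{\dot P_0}.
$$
He showed that, under \eqref{slope}, the kink locally minimizes $\KK$, and that nearby solutions
stay within a distance of order $(\KK(\Psi^\ini)-E(U_0))^{1/8}$, hence
$\dZ(\Psi^\ini,U_0)^{1/4}$, of its orbit. This is the result that we reprove, in the following
sharper form.

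\begin{theorem}\label{mini}
Suppose that {\rm (NLS)} has a kink $U_0$ satisfying \eqref{slope}, and let $M>-1/\dot P_0$.
There exist $\kappa>0$, $\mu_*\in(0,r_0)$ and $K>0$ such that the following holds for every
$\psi\in\BZ$ with $\inf_\R|\psi|\leq\mu_*$.

\noindent $(i)$ If $\sup_\R|\psi|\leq(1+\kappa)r_0$ and $y$ is a minimum point of $|\psi|$, then
$$
\min_{\theta\in\R}\dZ\big(\psi(\cdot+y),\ex^{i\theta}U_0\big)^2\leq K\big(\KK(\psi)-E(U_0)\big).
$$
$(ii)$ If $\sup_\R|\psi|\geq(1+\kappa)r_0$ and $F(|\psi|^2)\geq0$ on $\R$, then
$\KK(\psi)\geq E(U_0)+1/K$.

\noindent In both cases, $\KK(\psi)>\KK(U_0)=E(U_0)$ unless $\psi$ is of the form
$\ex^{i\theta}U_0(\cdot-y)$. If $F\geq0$ on $\R_+$, this applies to the whole set
$\mathscr V_{\mu_*}\equiv\{\psi\in\BZ:\ \inf_\R|\psi|<\mu_*\}$.
\end{theorem}

\begin{theorem}\label{stab}
Suppose that {\rm (NLS)} has a kink $U_0$ satisfying \eqref{slope}, and let $M>-1/\dot P_0$.
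Then $U_0$ is orbitally stable. More precisely, there exist $\delta_0,K,K'>0$ such that, if
$\Psi^\ini\in\BZ$ and $\dZ(\Psi^\ini,U_0)\leq\delta_0$, the solution $\Psi$ is global and
$$
\sup_{t\geq0}\ \inf_{y,\theta\in\R}\dZ\big(\Psi(t,\cdot+y),\ex^{i\theta}U_0\big)
\leq K\sqrt{\KK(\Psi^\ini)-E(U_0)}\leq K'\,\dZ(\Psi^\ini,U_0).
$$
One may take for $y$ any minimum point of $|\Psi(t)|$.
\end{theorem}

\begin{remark}\label{conventions}
These statements make explicit two conventions that are used in the proofs of \cite{Ch} but do
not appear in its statements. Neither can be avoided.

First, minimality on all of $\mathscr V_{\mu_*}$ requires $F\geq0$, which is invoked in the
proof of \cite[Proposition 6.2]{Ch}. Indeed, if $F(\varrho_1)<0$, functions with one zero and a
long plateau at height $\sqrt{\varrho_1}$ make $\KK$ arbitrarily negative. Theorem
\ref{mini} $(i)$ and Theorem \ref{stab} need no such sign condition.

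Second, we translate $\Psi$ rather than $U_0$, as is done at the start of the proof of
\cite[Proposition 6.3]{Ch}. This has no effect on the two integral terms of $\dZ$. It means
that the pointwise term is evaluated at the centre of the kink. We show in Section
\ref{secbase} that stability is false if this term is evaluated at a fixed point.
\end{remark}

\subsection{The method}

The central estimate of \cite{Ch} is $\KK(\psi)\geq E(U_0)+\mu^2/K$, where
$\mu=\inf_\R|\psi|$. It is proved there by minimizing $\KK$ at fixed $\mu$, in seven steps:
one builds a special minimizing sequence, identifies its weak limit through an obstacle problem,
quantifies the loss of compactness, and examines the possible shapes of the limit. The recent
extension to quasilinear equations by E. Le Quiniou \cite{LQ} follows the same route, and shows
that the infimum is not attained.

We observe that there is no need to solve this minimization problem. If $c$ is the speed for
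which $\inf_\R|U_c|=\mu$, then $W_c(|\psi|)\geq0$, and completing two squares gives
$$
E(\psi)-c|P(\psi)|\geq E(U_c)-cP(U_c).
$$
The central estimate follows by expanding in $c$ (Section \ref{secdepth}). To bound the distance
to the orbit, we treat the functions that vanish at the origin, and reduce the general case to
this one by subtracting a bump of height $\mu$ (Section \ref{secdist}).

The functional $\KK$, the idea of controlling $\mu$ first, and the use of a first order equation
for the modulus come from \cite{Ch}. Completing the square in the modulus is the classical
argument of E. Bogomol'nyi \cite{Bo}, used with $c=0$ in \cite{BGSS} and \cite{Ch}. Minimizing a
functional of the modulus at prescribed infimum appears in the work of M. Mari\c s \cite{Ma} on
an existence problem. Bounding an extremal value by conserved quantities through a sum of squares
is in the spirit of A. Constantin and W. Strauss \cite{CS}. The splitting \eqref{split} of the
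energy is the one used for the Gross-Pitaevskii equation in \cite{GS}, and we combine it with
Jacobi's substitution $\psi=U_0v$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Control of the minimum of the modulus}\label{secdepth}

Replacing $\Psi$, $f$, $M$ by $\Psi/r_0$, $f(r_0^2\,\cdot)$, $Mr_0^2$, we assume from now on that
$r_0=1$. We write $\psi'=\p_x\psi$ and $E_0=E(U_0)$. The letter $K$ stands for positive constants
depending only on $f$ and $M$. Let $q(\psi)\in[0,\pi]$ be the distance from $\PP(\psi)$ to $\pi$
in $\R/2\pi\Z$, so that
\begin{equation}\label{Kq}
\KK=E+M(1-\cos q),\qquad \frac{2q^2}{\pi^2}\leq1-\cos q\leq\frac{q^2}2 .
\end{equation}

By Taylor's formula, $F(\varrho)/(1-\varrho)^2$ is of class $\BC^1$, and it is positive on
$[0,1]$. We may thus fix $\kappa\in(0,1)$ such that, with $b\equiv1+2\kappa$,
$$
F(a^2)=g(a)^2\quad\text{for }0\leq a\leq b,\qquad g(a)\equiv(1-a)k(a),\qquad
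k\in\BC^1([0,b]),\quad k\geq k_0>0 .
$$
On $\R_+$ we have $U_0'=g(U_0)$. Therefore $1-|U_0|$, $U_0'$ and $f(U_0^2)$ decay exponentially,
and $E_0=4\int_0^1g$. The potential in \eqref{TW} factorizes as
$$
W_c(a)=\frac{(1-a^2)^2}{4a^2}\big(\sigma(a)^2-c^2\big),\qquad\sigma(a)\equiv\frac{2ak(a)}{1+a}.
$$
The function $\sigma$ is of class $\BC^1$ and positive on $(0,b]$, with
$\sigma(0)=0<\sigma'(0)$. Hence, for some $\mu_*\in(0,\kappa]$, which we shall decrease when
needed,
\begin{equation}\label{sigma}
\sigma(a)-\sigma(\mu)\geq\frac{a-\mu}K\qquad\text{for }0\leq\mu\leq\mu_*,\quad\mu\leq a\leq b .
\end{equation}
In particular, if $0<\mu\leq\mu_*$ and $c=\sigma(\mu)$, then $W_c\geq0$ on $[\mu,b]$, and $\mu$ is
the only zero of $W_c$ in $(0,1)$. Thus $\mu=\inf_\R|U_c|$.

\begin{lemma}\label{branch}
We have $P(U_c)\to\pi$ as $c\to0^+$. Moreover, for $0<\mu\leq\mu_*$ and $c=\sigma(\mu)$,
$$
4\int_\mu^1\sqrt{W_c(a)}\,da=E_0-\int_0^cP(U_s)\,ds .
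$$
\end{lemma}

\begin{proof}
By \eqref{TW} and the changes of variables $a=A_c(x)$, then $a=\mu t$,
$$
P(U_c)=2\int_\mu^1\frac{1-a^2}{a}\,\frac{c\,da}{\sqrt{\sigma(a)^2-c^2}}
=2\int_1^{1/\mu}\frac{(1-\mu^2t^2)\,dt}{t\sqrt{(\sigma(\mu t)/\sigma(\mu))^2-1}} .
$$
By \eqref{sigma}, the last integrand is at most $K/(t\sqrt{t-1})$. Dominated convergence gives
the limit $2\int_1^\infty\frac{dt}{t\sqrt{t^2-1}}=\pi$. The first integral is taken over
$\{a\in(0,1):\sigma(a)>c\}$, so Tonelli's theorem yields
$$
\int_0^cP(U_s)\,ds=2\int_0^1\frac{1-a^2}a\Big(\sigma(a)-\sqrt{(\sigma(a)^2-c^2)_+}\Big)da
=4\int_0^1g-4\int_\mu^1\sqrt{W_c}\,,
$$
which is the required identity.
\end{proof}

The next proposition is the only place where \eqref{slope} is used.

\begin{proposition}\label{depth}
If $\mu_*$ is small enough, every $\psi\in\BZ$ with $|\psi|\leq b$ and
$\mu\equiv\inf_\R|\psi|\in(0,\mu_*]$ satisfies
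$$
\KK(\psi)-E_0\geq\frac{\mu^2}K .
$$
\end{proposition}

\begin{proof}
Write $\psi=A\ex^{i\phi}$ and choose $c\equiv\sigma(\mu)$, so that $W_c(A)\geq0$. We have the two
pointwise inequalities
$$
A^2\phi'^2\geq c\,|(A^2-1)\phi'|-\frac{c^2(A^2-1)^2}{4A^2},\qquad
A'^2+W_c(A)\geq2|A'|\sqrt{W_c(A)} .
$$
Since $A$ goes from $1$ to $\mu$ and back to $1$, they imply, with Lemma \ref{branch},
\begin{equation}\label{key}
E(\psi)-c|P(\psi)|\geq\int_\R A'^2+W_c(A)\,dx\geq4\int_\mu^1\sqrt{W_c(a)}\,da
=E_0-\int_0^cP(U_s)\,ds .
\end{equation}
(Both inequalities are equalities for $\psi=U_c$.) The number $P(\psi)$ lies at distance
$q=q(\psi)$ from an odd multiple of $\pi$, hence $|P(\psi)|\geq\pi-q$. Therefore
$$
\KK(\psi)-E_0\geq\int_0^c\big(\pi-P(U_s)\big)ds+\big[M(1-\cos q)-cq\big].
$$
By \eqref{Kq}, the bracket is nonnegative if $q\geq\pi^2c/(2M)$. For smaller $q$, it is at least
$Mq^2/2-cq-Kc^4\geq-c^2/(2M)-Kc^4$. Using \eqref{slope}, we get
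$$
\KK(\psi)-E_0\geq\frac{c^2}2\Big(-\dot P_0-\frac1M\Big)+o(c^2),
$$
where the remainder depends on $\psi$ only through $c$. The coefficient of $c^2$ is positive by
the choice of $M$, and $c\geq\mu/K$ by \eqref{sigma}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Control of the distance to the orbit (proof of Theorem \ref{mini})}\label{secdist}

We set $D(\psi)\equiv\min_\theta\dZ(\psi,\ex^{i\theta}U_0)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{point}
|\psi(x)-\tilde\psi(x)|\leq(1+\sqrt{|x|})\,\dZ(\psi,\tilde\psi).
\end{equation}

\subsection{The energy and the momentum near the kink}

For a bounded function $w$ with $w'\in L^2$, let $Q(w)\equiv\int_\R|w'|^2-f(U_0^2)|w|^2\,dx$.
Since $U_0''+f(U_0^2)U_0=0$, an integration by parts gives $Q(w)=Q(w-U_0)$, and in particular
$Q(U_0)=0$. As $F'=-f$, we deduce that, for $\psi\in\BZ$ with $|\psi|\leq b$,
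\begin{equation}\label{split}
\big|E(\psi)-E_0-Q(\psi)\big|
=\Big|\int_\R F(|\psi|^2)-F(U_0^2)-F'(U_0^2)(|\psi|^2-U_0^2)\,dx\Big|
\leq K\big\||\psi|-|U_0|\big\|_{L^2}^2 .
\end{equation}

\begin{lemma}\label{near}
Let $\psi\in\BZ$.

\noindent $(i)$ Let $\theta_\pm\in\R$ and $V\equiv\ex^{i\theta_\pm}U_0$ on $\R_\pm$. The distance
in $\R/2\pi\Z$ from $\PP(\psi)$ to $\pi+\theta_--\theta_+$ is at most $K\dZ(\psi,V)$. In
particular, $q(\psi)\leq KD(\psi)$ and $\KK(U_0)=E_0$.

\noindent $(ii)$ If $\dZ(\psi,U_0)$ is small enough, then $\sup_\R|\psi|<1+\kappa$ and
$\KK(\psi)-E_0\leq K\dZ(\psi,U_0)^2$.
\end{lemma}

\begin{proof}
$(i)$ As $\R/2\pi\Z$ is bounded, we may assume that $\delta\equiv\dZ(\psi,V)$ is small. The
inequality $\|u\|_{L^\infty}^2\leq\|u\|_{L^2}\|u'\|_{L^2}$ gives
$\||\psi|-|U_0|\|_{L^\infty}^2\leq K\delta$. Hence $\sup_\R|\psi|<1+\kappa$, and
$|\psi|\geq U_0(1)/2$ for $|x|\geq1$. We may then use \eqref{untwisted} with $R=1$, and
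$1-|\psi|^{-2}$ has norm at most $K$ in $L^2(\{|x|\geq1\})$. Since $\langle iV,V'\rangle=0$,
$$
j=\langle i\psi,\psi'-V'\rangle+\langle i(\psi-V),V'\rangle ,
$$
so $\|j\|_{L^2}\leq K\delta$ by \eqref{point} and the decay of $U_0'$. Both integrals in
\eqref{untwisted} are thus $O(\delta)$. By \eqref{point} again,
$\arg\psi(1)=\theta_++O(\delta)$ and $\arg\psi(-1)=\pi+\theta_-+O(\delta)$, which proves $(i)$.

$(ii)$ The bound on $|\psi|$ has just been shown. By \eqref{point} and the decay of $f(U_0^2)$,
we have $Q(\psi)=Q(\psi-U_0)\leq K\dZ(\psi,U_0)^2$. We conclude with \eqref{split}, \eqref{Kq}
and $(i)$.
\end{proof}

\subsection{Functions vanishing at the origin}

\begin{proposition}\label{zero}
If $\psi\in\BZ$, $|\psi|\leq b$ and $\psi(0)=0$, then $D(\psi)^2\leq K(\KK(\psi)-E_0)$.
\end{proposition}

\begin{proof}
{\bf Step 1: the modulus.} Let $A\equiv|\psi|$ and $h\equiv A'-{\rm sgn}(x)g(A)$. Since $A(0)=0$,
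$A(\pm\infty)=1$ and $|A'|\leq|\psi'|$,
$$
\|h\|_{L^2}^2=\int_\R A'^2+F(A^2)\,dx-4\int_0^1g\leq E(\psi)-E_0 .
$$
We may thus set $\varepsilon\equiv\sqrt{E(\psi)-E_0}$. On $\R_+$, the function
$\Theta\equiv A-|U_0|$ satisfies $\Theta(0)=0$ and
$$
\Theta'=g(A)-g(U_0)+h=-k(A)\Theta+(1-U_0)\big(k(A)-k(U_0)\big)+h .
$$
As $k$ is Lipschitz continuous, this reads $\Theta'=m\Theta+h$ for a bounded function
$m\leq-k_0+K(1-U_0)$. Since $1-U_0\in L^1(\R_+)$, we obtain
$|\Theta(x)|\leq K\int_0^x\ex^{-k_0(x-s)}|h(s)|\,ds$. Young's inequality and the same argument
on $\R_-$ give
\begin{equation}\label{modulus}
\|\Theta\|_{L^2(\R)}+\|\Theta\|_{L^\infty(\R)}\leq K\varepsilon .
\end{equation}

\noindent{\bf Step 2: the derivative on each half-line.} For $x\neq0$, let $v\equiv\psi/U_0$. Then
$$
|\psi'|^2-f(U_0^2)|\psi|^2=U_0^2|v'|^2+\big(U_0'|\psi|^2/U_0\big)' .
$$
The function $U_0'|\psi|^2/U_0$ tends to $0$ at infinity. It also tends to $0$ at the origin,
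because $|\psi(x)|^2=o(|x|)$ by the Cauchy-Schwarz inequality. Integrating, and using
\eqref{split} and \eqref{modulus}, we find
$$
\int_\R U_0^2|v'|^2\,dx=Q(\psi)\leq K\varepsilon^2 .
$$
On $\R_+$ we have $U_0(x)\geq\min(x,1)/K$. The inequalities of Hardy and of Cauchy-Schwarz
therefore give
$$
\int_0^1|v-v(1)|^2dx\leq4\int_0^1x^2|v'|^2dx\leq K\varepsilon^2,\qquad
|v(x)-v(1)|^2\leq K\varepsilon^2x\quad\text{for }x\geq1 .
$$
Consequently, $\psi'-v(1)U_0'=U_0v'+(v-v(1))U_0'$ has norm at most $K\varepsilon$ in
$L^2(\R_+)$. Write $v(1)=|v(1)|\ex^{i\theta_+}$. By \eqref{modulus},
$|v(1)|=1+O(\varepsilon)$, so
$\|\psi'-\ex^{i\theta_+}U_0'\|_{L^2(\R_+)}\leq K\varepsilon$. The same argument on $\R_-$
provides an angle $\theta_-$. With $V$ as in Lemma \ref{near}, we have shown that
$\dZ(\psi,V)\leq K\varepsilon$.

\medskip
\noindent{\bf Step 3: matching the two phases.} Lemma \ref{near} $(i)$ now gives
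$|\ex^{i\theta_+}-\ex^{i\theta_-}|\leq q(\psi)+K\varepsilon$. Hence
$$
D(\psi)\leq\dZ(\psi,V)+\dZ(V,\ex^{i\theta_+}U_0)\leq K\big(\varepsilon+q(\psi)\big),
$$
and $\varepsilon^2+q(\psi)^2\leq K(\KK(\psi)-E_0)$ by \eqref{Kq}.
\end{proof}

\subsection{Proof of Theorem \ref{mini}}

$(i)$ Since $\KK$ is invariant under translations, we may assume that $y=0$. Let
$\mu\equiv|\psi(0)|$. If $\mu=0$, Proposition \ref{zero} applies. Otherwise, we write
$$
\psi=\tilde\psi+\zeta,\qquad\zeta(x)\equiv\psi(0)(1-|x|)_+ .
$$
Then $\tilde\psi(0)=0$, $|\tilde\psi|\leq1+\kappa+\mu_*\leq b$, and
$\|\zeta\|_{H^1}+\dZ(\psi,\tilde\psi)\leq K\mu$. Taylor's formula gives
$$
E(\psi)-E(\tilde\psi)=2\int_{-1}^1\langle\tilde\psi',\zeta'\rangle
-\langle f(|\tilde\psi|^2)\tilde\psi,\zeta\rangle\,dx+O(\mu^2).
$$
This integral vanishes when $\tilde\psi$ is replaced by any of the stationary solutions
$\ex^{i\theta}U_0$. By \eqref{point}, it is therefore $O(\mu D(\tilde\psi))$. Next, by
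\eqref{untwisted} with $R$ large and an integration by parts,
$$
\PP(\psi)-\PP(\tilde\psi)=\int_{-1}^1\langle i(2\tilde\psi+\zeta),\zeta'\rangle\,dx=O(\mu).
$$
Thus $|\cos q(\psi)-\cos q(\tilde\psi)|\leq K\mu(q(\tilde\psi)+\mu)$, where
$q(\tilde\psi)\leq KD(\tilde\psi)$ by Lemma \ref{near}. Altogether,
$|\KK(\psi)-\KK(\tilde\psi)|\leq K\mu(D(\tilde\psi)+\mu)$. Proposition \ref{zero}, applied to
$\tilde\psi$, then yields
$$
D(\tilde\psi)^2\leq K\big(\KK(\psi)-E_0\big)+K\mu D(\tilde\psi)+K\mu^2 .
$$
By Proposition \ref{depth}, $\mu^2\leq K(\KK(\psi)-E_0)$. Absorbing the middle term, we conclude
that $D(\psi)\leq D(\tilde\psi)+K\mu\leq K\sqrt{\KK(\psi)-E_0}$.

$(ii)$ The function $A=|\psi|$ tends to $1$ at $\pm\infty$ and takes the values $\mu_*$ and
$1+\kappa$. It thus crosses each of the intervals $(\mu_*,1)$ and $(1,1+\kappa)$ at least twice,
and
$$
\KK(\psi)\geq E(\psi)\geq2\int_\R|A'|\sqrt{F(A^2)}\,dx
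\geq E_0-4\int_0^{\mu_*}g+4\int_1^{1+\kappa}|g| .
$$
It suffices to take $\mu_*$ so small that $\int_0^{\mu_*}g<\int_1^{1+\kappa}|g|$. The last
assertions of the theorem follow from $(i)$ and $(ii)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orbital stability (proof of Theorem \ref{stab})}

Let $\delta\equiv\dZ(\Psi^\ini,U_0)$ be small. By Lemma \ref{near} $(ii)$ and the conservation
laws,
$$
\KK(\Psi(t))-E_0=\KK(\Psi^\ini)-E_0\leq K\delta^2\qquad\text{for }0\leq t<T_* .
$$
By the same lemma and since $|\Psi^\ini(0)|\leq\delta$, the inequalities
\begin{equation}\label{trap}
\inf_\R|\Psi(t)|<\mu_*,\qquad\sup_\R|\Psi(t)|<1+\kappa
\end{equation}
hold at $t=0$. Their left-hand sides are continuous in $t$, because $H^1\subset L^\infty$.
Suppose that there is a first time at which \eqref{trap} fails. At that time the non-strict
inequalities hold, and in particular $F(|\Psi|^2)\geq0$. For $\delta$ small, Proposition
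\ref{depth} excludes $\inf_\R|\Psi|=\mu_*$, and Theorem \ref{mini} $(ii)$ excludes
$\sup_\R|\Psi|=1+\kappa$. This is a contradiction.

Hence \eqref{trap} holds on $[0,T_*)$. It follows that $\Psi$ is bounded and that
$\|\p_x\Psi(t)\|_{L^2}^2\leq E(\Psi^\ini)$, so $T_*=+\infty$. Applying Theorem \ref{mini} $(i)$
to $\Psi(t)$ for each $t\geq0$ finishes the proof. \qed

\begin{remark}
By Lemma \ref{near} $(ii)$ and the invariances of $\KK$, the two sides of the inequality in
Theorem \ref{mini} $(i)$ are comparable when they are small. Its exponent is therefore optimal.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{About the pointwise term in the distance}\label{secbase}

This section is not used in the proofs above. It justifies the second part of Remark
\ref{conventions}: for the Gross-Pitaevskii equation, the quantity
$\inf_{y,\theta}\dZ(\Psi(t),\ex^{i\theta}U_0(\cdot-y))$ need not remain small.

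Here $U_c(x)=\sqrt{1-c^2/2}\,\tanh(x\sqrt{2-c^2}/2)+ic/\sqrt2$. We use the following consequence
of \cite[Theorem 3]{BGS}. For $0<c<\sqrt2$, there are $\alpha_c,K_c>0$ such that, if
$\Psi^\ini=U_c\ex^{i\varphi}$ with $\varphi$ real-valued and
$\alpha\equiv\|\varphi'\|_{L^2}\leq\alpha_c$, then for some $\BC^1$ function $a$ and all $t\geq0$,
$$
\big\||\Psi(t,\cdot+a(t))|^2-|U_c|^2\big\|_{H^1}+|\dot a(t)-c|\leq K_c\alpha .
$$
Take $\varphi(x)\equiv\pi\min(1,x_+/L)$, so that $\alpha=\pi/\sqrt L$. If $L=L(c)\geq1/c$ is
large enough, the minimum points of $|\Psi(t)|$ tend to $+\infty$ with $t$. We choose a time $T$
at which $|\Psi(T)|$ has a minimum point $y\geq L$.

Now let $c\to0$. Then $\dZ(\Psi^\ini,U_0)\to0$, and Theorem \ref{stab} provides $\theta$ such that
$\dZ(\Psi(T,\cdot+y),\ex^{i\theta}U_0)\to0$. The time-reversed solution
$$
\tilde\Psi(t,x)\equiv\ex^{i\theta}\,\overline{\Psi(T-t,x+y)}
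$$
thus satisfies $\dZ(\tilde\Psi(0),U_0)\to0$, while
$$
\|\p_x\tilde\Psi(T)-\ex^{i\theta}U_0'(\cdot+y)\|_{L^2}\to0,\qquad
\tilde\Psi(T,0)=-\ex^{i\theta}+o(1).
$$
Suppose that $\dZ(\tilde\Psi(T),\ex^{i\theta_1}U_0(\cdot+y_1))\to0$ for some $\theta_1,y_1$
depending on $c$. Comparing the derivatives forces $y_1-y\to0$ and
$\ex^{i\theta_1}-\ex^{i\theta}\to0$. But then the pointwise term
$|\tilde\Psi(T,0)-\ex^{i\theta_1}U_0(y_1)|$ tends to $2$, a contradiction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix: conservation of the untwisted momentum}

This property is known (\cite{BGSS}, \cite{Ch}); we include a proof to keep the paper
self-contained. For $\psi\in\BZ$ and $\zeta\in H^1$,
$$
\langle i(\psi+\zeta),\psi'+\zeta'\rangle-\langle i\psi,\psi'\rangle
=\langle i\zeta,2\psi'+\zeta'\rangle+\langle i\psi,\zeta\rangle' .
$$
As $\zeta$ tends to $0$ at infinity, letting $R\to+\infty$ in \eqref{untwisted} gives
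$$
\PP(\psi+\zeta)-\PP(\psi)=I(\psi,\zeta)\equiv\int_\R\langle i\zeta,2\psi'+\zeta'\rangle\,dx
\quad\text{mod }2\pi .
$$
Let $\Psi=\Psi^\ini+\zeta$ be given by Theorem \ref{Cauchy}. Both $\p_x\Psi$ and
$N\equiv f(|\Psi|^2)\Psi$ belong to $\BC([0,T_*),L^2)$. If $(\rho_n)$ is a sequence of mollifiers
in $x$, then (NLS) shows that $\rho_n*\zeta\in\BC^1([0,T_*),H^1)$, and
$$
\frac d{dt}I(\rho_n*\Psi^\ini,\rho_n*\zeta)
=2\int_\R\langle i\p_t(\rho_n*\Psi),\rho_n*\p_x\Psi\rangle\,dx
=-2\int_\R\langle\rho_n*N,\rho_n*\p_x\Psi\rangle\,dx .
$$
The right-hand side is bounded on compact time intervals, uniformly in $n$. It converges to
$-2\int_\R\langle N,\p_x\Psi\rangle\,dx=\int_\R\p_x[F(|\Psi|^2)]\,dx=0$. Integrating in time and
letting $n\to+\infty$, we get $I(\Psi^\ini,\zeta(t))=0$, that is,
$\PP(\Psi(t))=\PP(\Psi^\ini)$.

\end{document}
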